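\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[NLDE on graphs: the nonrelativistic limit and its converse]{Nonlinear Dirac equation on graphs with localized nonlinearities: the nonrelativistic limit, its rate and its converse}
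\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear Dirac (NLD) equation on a noncompact metric graph, with Kirchhoff-type vertex conditions and a power nonlinearity acting on the compact core. For every exponent $p>2$ we show that, in the nonrelativistic limit, any sequence of bound states has a subsequence which either converges to a bound state of the NLS equation or diverges in measure on an edge. For almost every choice of the edge lengths we prove the converse: each real NLS bound state is the limit of exactly one branch of real NLD bound states. The error is exactly of the order of $c^{-2}$ plus the error on the frequency. On trees the converse and the rate extend to complex bound states. Finally, we construct exceptional graphs on which the converse fails, and others on which the rate is an arbitrarily small power of $1/c$.
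\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Dirac equations on metric graphs serve as effective models for waves in thin branched structures. A basic question is how faithfully they are described by the nonlinear Schr\"odinger equation when the speed of light $c$ is large. Here we discuss it for the stationary nonlinear Dirac equation (NLDE)
\begin{equation}\label{eq-NLD}
 \cD\psi-\chi_\cK|\psi|^{p-2}\psi=\omega\psi,\qquad
 \cD:=-ic\begin{pmatrix}0&1\\1&0\end{pmatrix}\frac{d}{dt}+mc^2\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
on a noncompact graph $\cG$ with compact core $\cK$, where $t$ is the coordinate along the edges. Its formal limit, as $c\to\infty$ and $2m(\omega-mc^2)\to\lambda<0$, is the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{eq-NLS}
 -u''-2m\chi_\cK|u|^{p-2}u=\lambda u.
\end{equation}

The study of \eqref{eq-NLD} was started by Borrelli, Carlone and Tentarelli \cite{BCT1}. They found infinitely many bound states and, adapting a method of Esteban and S\'er\'e \cite{ES}, proved that for $2<p<6$ those at a fixed minimax level converge, up to subsequences, to a bound state of \eqref{eq-NLS}. Solutions of prescribed mass were later treated by He and Ji \cite{HJ} and, again for $2<p<6$, by Chen and Guo \cite{CG}. For a nonlinearity acting on the whole graph, Gu, Ruzhansky, Wei and Yang \cite{GRWY} proved a compactness alternative for sequences of bounded action, and the convergence of ground states on suitable graphs. Their assumptions cover all the powers $p\geq3$, so that in that model the threshold $p=6$ has already been crossed.

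These results go from the NLDE to the NLSE, and give no rate for the first component of the spinor. In the opposite direction, Dirac standing waves have been obtained by bifurcation from particular NLS solutions, in Euclidean space \cite{Gu,BC} and on infinite star graphs \cite{BCT2}. The rate $c^{-2}$ is known for ground states of pseudo-relativistic equations in $\R^n$ \cite{CHS}.

In this paper we treat all $p>2$ and bound states of arbitrary action. We characterize the sequences that converge, and we answer two further questions: whether every bound state of the NLSE is a limit, and how fast the convergence is. For real bound states, and for all bound states on trees, the expected answers are correct for almost all edge lengths, but not for all.

The paper is divided into the following parts:
\begin{itemize}
 \item[(i)] Section \ref{sec-res} contains the setting and the statements;
 \item[(ii)] Section \ref{sec-bound} compares the minimax levels of the two equations (Theorem \ref{thm-bound});
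 \item[(iii)] Section \ref{sec-limit} deals with the limit of arbitrary sequences (Theorem \ref{thm-limit});
 \item[(iv)] Section \ref{sec-gen} proves the converse and the exact rate (Theorem \ref{thm-gen});
 \item[(v)] Section \ref{sec-exc} constructs the exceptional graphs (Theorem \ref{thm-exc}), and Appendix \ref{sec-flow} collects some properties of the underlying planar flow.
\end{itemize}

\section{Setting and main results}\label{sec-res}

\subsection{Metric graphs and bound states}

The numbers $m>0$, $p>2$ and $\lambda<0$ are arbitrary and fixed, and we set
\[
 \kappa:=\sqrt{-\lambda},\qquad q:=\frac{p-2}{2}.
\]
The graph $\cG$ is connected and has finitely many edges; loops and multiple edges are allowed. It has at least one half-line and $d\geq1$ bounded edges $e\simeq[0,\ell_e]$, which form the compact core $\cK$. We write $\ell=(\ell_e)\in(0,\infty)^d$. Sobolev spaces are defined edge by edge. For a function $w$ and an end $h$ of an edge $e$, the \emph{outgoing value} $w_h$ is $w_e(0)$ if $h$ is the initial end, and $-w_e(\ell_e)$ if it is the final one.

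\begin{defi}
A \emph{bound state of the NLDE} is a nonzero solution $\psi=(\psi^1,\psi^2)^T\in H^1(\cG,\C^2)$ of \eqref{eq-NLD} such that, at every vertex, $\psi^1$ is continuous and the outgoing values of $\psi^2$ add up to zero. It is \emph{real} if $\psi^1$ and $i\psi^2$ are real valued.

A \emph{bound state of the NLSE} is a nonzero solution $u\in H^2(\cG,\C)$ of \eqref{eq-NLS} such that, at every vertex, $u$ is continuous and the outgoing values of $u'$ add up to zero. The set of these functions is denoted by $\cB$.
\end{defi}

On bound states the action functionals of the two equations take the values
\[
 \cL(\psi)=\Big(\frac12-\frac1p\Big)\int_\cK|\psi|^p\,dt,\qquad
 J(u)=2m\Big(\frac12-\frac1p\Big)\int_\cK|u|^p\,dt.
\]
We always assume $|\omega|<mc^2$, and we define
\[
 \delta:=\frac1{c^2}+\big|2m(\omega-mc^2)-\lambda\big|,\qquad
 \Delta(\psi,u):=\|\psi^1-u\|_{H^1(\cG)}+\|2mic\,\psi^2-u'\|_{L^2(\cG)}.
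\]
The nonrelativistic limit is the regime $\delta\to0$. The symbol $\dist$ refers to the norm of $H^1(\cG)$, and $a\asymp b$ means that $a/b$ stays between two positive constants.

\subsection{Main results}

The first statement provides sequences of bounded action on every graph.

\begin{thm}[Minimax levels]\label{thm-bound}
There exist $u_N\in\cB$ and, for all $c,\omega$, bound states $\psi_N$ of the NLDE ($N\geq1$) such that $u_1$ and $\psi_1$ have least action, $J(u_N)\to\infty$ and $\cL(\psi_N)\to\infty$ as $N\to\infty$, and, for each $N$,
\[
 2m\,\cL(\psi_N)=J(u_N)+O(\delta)\qquad\text{as }\delta\to0.
\]
\end{thm}

\begin{thm}[Nonrelativistic limit]\label{thm-limit}
Let $\psi_n$ be any bound states of the NLDE with parameters $(c_n,\omega_n)$ such that $\delta_n\to0$. Up to subsequences, one of the following holds:
\begin{itemize}
 \item[(i)] there is $u\in\cB$ such that $\psi_n^1\to u$ and $2mic_n\psi_n^2\to u'$ in $H^1(\cG)$;
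 \item[(ii)] $|\psi_n|\to\infty$ in measure on some bounded edge.
\end{itemize}
Moreover, whenever \emph{(i)} holds,
\begin{equation}\label{eq-lower}
 \liminf_{n\to\infty}\ \delta_n^{-1}\dist(\psi_n^1,\cB)>0.
\end{equation}
\end{thm}

Thus a bound on $\int_\cK|\psi_n|^r$ for a single $r>0$ is necessary and sufficient for compactness. For instance a bound on the mass is enough, also for $p\geq6$. The minimax bound states of \cite{BCT1} are bounded in $L^p(\cK)$ by \cite[Lemma 4.1]{BCT1}, so the limit theorem of that paper holds for all $p>2$.

\begin{remark}
Alternative (ii) does occur: in Theorem \ref{thm-bound}, let $N$ grow fast enough with $n$. Hence the limit theorem of \cite{BCT1} must be read, as in its proof, at a fixed minimax index. We also note that the normalization leading to \eqref{eq-NLS} is $\omega_n-mc_n^2\to\lambda/(2m)$, as in \cite{GRWY}, rather than $\lambda/m$.
\end{remark}

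The central result of the paper is the following.

\begin{thm}[Converse and exact rate]\label{thm-gen}
Fix the combinatorial structure of $\cG$. For Lebesgue almost every $\ell\in(0,\infty)^d$ the following holds.
\begin{itemize}
 \item[(a)] For every real $u\in\cB$ there is $r>0$ such that, whenever $\delta$ is small, the NLDE has exactly one real bound state $\psi$ with $\Delta(\psi,u)<r$. It satisfies
 \[
  \|\psi^1-u\|_{H^1(\cG)}\asymp\Delta(\psi,u)\asymp\delta.
 \]
 \item[(b)] Let $M>0$ not be the action of a real element of $\cB$. For small $\delta$, the map $u\mapsto\psi$ is a bijection from the finite set of real $u\in\cB$ with $J(u)<M$ onto the set of real bound states of the NLDE with $2m\cL(\psi)<M$.
 \item[(c)] Let $\cG$ be a tree. For every $u\in\cB$, real or not, and small $\delta$, the NLDE has a bound state with $\Delta(\psi,u)\asymp\delta$. Every sequence as in Theorem \ref{thm-limit}(i) satisfies $\dist(\psi_n^1,\cB)\asymp\delta_n$.
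\end{itemize}
\end{thm}

No nondegeneracy is assumed here. The main point of the proof is that, for almost all lengths, \emph{every} real bound state of the NLSE is nondegenerate (Proposition \ref{prop-gen}). This is a nonlinear counterpart of the generic simplicity of the spectrum of a graph \cite{Fr,BL}, in the spirit of the genericity theorems for Euclidean domains \cite{ST}. On a graph, however, only finitely many parameters are available, and solutions may vanish on whole edges.

The words ``almost every'' cannot be removed. By a \emph{star} we mean a graph made of one half-line and finitely many terminal edges issuing from one vertex.

\begin{thm}[Exceptional graphs]\label{thm-exc}\leavevmode
\begin{itemize}
 \item[(a)] There exist a star, a real $u\in\cB$ and $r>0$ such that $\Delta(\psi,u)\geq r$ for all bound states $\psi$ of the NLDE, for all $c,\omega$ with $\delta<r$.
 \item[(b)] For every integer $k\geq2$ there exist a star, a real $u\in\cB$ and, for large $c$, real bound states $\psi$ of frequency $\omega=\sqrt{m^2c^4+\lambda c^2}$ (so that $\delta\asymp c^{-2}$) with
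 \[
  \Delta(\psi,u)\asymp\dist(\psi^1,\cB)\asymp c^{-2/k}.
 \]
\end{itemize}
\end{thm}

\begin{remark}
One question is left open: we do not know whether Theorem \ref{thm-gen}(c) holds on graphs with cycles, where complex bound states may carry a current.
\end{remark}

\section{Bound states and minimax levels}\label{sec-bound}

\subsection{Preliminary results}

We first embed the two equations in one family. Set
\[
 b:=\frac{mc^2+\omega}{c^2},\quad \mu:=(mc^2-\omega)b,\quad \eps:=\frac1{b^2c^2},\qquad
 (U,Z):=b^{\frac1{p-2}}\big(\psi^1,\,ibc\,\psi^2\big).
\]
Then $\rho:=(|U|^2+\eps|Z|^2)^{1/2}=b^{1/(p-2)}|\psi|$ and, as $\delta\to0$,
\begin{equation}\label{eq-par}
 b=2m+O(c^{-2}),\qquad \mu=\kappa^2+O(\delta),\qquad \eps\asymp c^{-2}.
\end{equation}
On the half-lines the $H^1$ solutions of \eqref{eq-NLD} are given by
\begin{equation}\label{eq-half}
 U(t)=U(0)e^{-\sqrt\mu\,t},\qquad Z=-\sqrt\mu\,U.
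\end{equation}
Therefore bound states correspond to the nonzero solutions on $\cK$ of
\begin{gather}
 U'=(1+\eps\rho^{p-2})Z,\qquad Z'=(\mu-\rho^{p-2})U,\label{eq-sys}\\
 U\text{ is continuous at }\vv,\qquad \sum_{h\succ\vv}Z_h=n_\vv\sqrt\mu\,U(\vv),\qquad\text{for every vertex }\vv.\label{eq-vert}
\end{gather}
Here $n_\vv$ is the number of half-lines at $\vv$, and $h\succ\vv$ runs over the ends of bounded edges at $\vv$. Real bound states correspond to real $(U,Z)$. In the same way, $\cB$ corresponds to the case $(\mu,\eps)=(\kappa^2,0)$, through $(U,Z)=(2m)^{1/(p-2)}(u,u')$.

System \eqref{eq-sys} is Hamiltonian, with
\[
 H=\frac12|Z|^2-\frac\mu2|U|^2+\frac1p\rho^p .
\]
The constant value of $H$ on a bounded edge is called the \emph{energy} of the edge.

\subsection{Comparison of the levels}

We use a dual formulation in the manner of Clarke and Ekeland \cite{CE}, and the following form of the Ljusternik--Schnirelmann theorem \cite[Corollary 4.1 and its proof]{Sz}. Let $\Sigma\not\ni0$ be a closed symmetric $C^1$ submanifold of a real Banach space, and let $I\in C^1(\Sigma)$ be even and bounded above. Suppose that the family $\Gamma_N$ of compact symmetric subsets of $\Sigma$ of Krasnoselskij genus at least $N$ is nonempty for every $N$, and that $I$ satisfies the Palais--Smale condition at all the levels $\nu_N:=\sup_{X\in\Gamma_N}\min_XI$. Then each $\nu_N$ is a critical value of $I$.

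\begin{proof}[Proof of Theorem \ref{thm-bound}]
Let $\mu>0$, $\tau:=\sqrt\eps\geq0$ and $p':=p/(p-1)$. For $g=(g_1,g_2)\in L^{p'}(\cK,\C^2)$ consider the linear system
\[
 -Z'+\mu U=g_1,\qquad U'-Z=\tau g_2,
\]
with the $2d$ conditions \eqref{eq-vert}. If $g=0$, testing with $\overline U$ gives $U=Z=0$. Hence there is always a unique solution, which lies in $W^{1,p'}$. Put $Rg:=(U,\tau Z)$. Then
\[
 R=\begin{pmatrix}R_{11}&\tau R_{12}\\ \tau R_{21}&\tau^2R_{22}\end{pmatrix},
\]
where the $R_{ij}:L^{p'}(\cK)\to L^p(\cK)$ are compact, independent of $\tau$ and smooth in $\mu$. For the real duality pairing, an integration by parts gives
\[
 \langle Rg,\tilde g\rangle=\re\int_\cK\big(U'\overline{\tilde Z}+Z\overline{\tilde U'}+\mu U\overline{\tilde U}-Z\overline{\tilde Z}\big)\,dt
 +\sqrt\mu\,\re\sum_\vv n_\vv U(\vv)\overline{\tilde U(\vv)}.
\]
So $R$ is symmetric, and $\langle R_{11}g_1,g_1\rangle>0$ for $g_1\neq0$.

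Let $\Sigma$ be the unit sphere of $L^{p'}(\cK,\C^2)$ and $I(g):=\langle Rg,g\rangle$, with levels $\nu_N(\mu,\eps)$. Let $\nu_N^0(\mu)$ be defined in the same way, using only subsets of $\{g_2=0\}$. Finite dimensional spheres show that $\nu_N\geq\nu_N^0>0$. Also $\nu_N\to0$ as $N\to\infty$. Indeed, $R$ is a norm limit of operators of finite rank, and a set whose genus exceeds the real rank of an operator meets its kernel.

A Palais--Smale sequence at a level $\nu>0$ satisfies $Rg_n-\nu|g_n|^{p'-2}g_n\to0$ in $L^p$, and it is precompact because $R$ is compact. Hence the $\nu_N$ are critical values. Now \eqref{eq-sys}--\eqref{eq-vert} is equivalent to $Rg=|g|^{p'-2}g$, with $g=\rho^{p-2}(U,\tau Z)$. By homogeneity, critical points of $I$ at a level $\nu>0$ correspond to solutions with $\int_\cK\rho^p=\nu^{-p/(p-2)}$, and conversely. Taking $\nu=\nu_N$ we obtain $\psi_N$ and $u_N$. Their actions diverge with $N$, and are least for $N=1$ since $\nu_1=\max_\Sigma I$.

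The function $\nu_N^0$ is locally Lipschitz, as $R_{11}$ is smooth in $\mu$. In view of \eqref{eq-par}, it remains to prove that
\begin{equation}\label{eq-nu}
 \nu_N(\mu,\eps)\leq\nu_N^0(\mu)+C_N\eps\qquad\text{for $\mu$ near $\kappa^2$ and $\eps\geq0$.}
\end{equation}
Let $X\in\Gamma_N$. If $g_1=0$ at a point of $X$, then $\min_XI\leq C\eps$. Otherwise $g\mapsto(g_1/\|g_1\|_{p'},0)$ is odd and continuous on $X$, so that $\langle R_{11}g_1,g_1\rangle\leq\nu_N^0\|g_1\|_{p'}^2$ for some $g\in X$. The reverse Minkowski inequality in $L^{p'/2}$ gives $\|g_1\|_{p'}^2+\|g_2\|_{p'}^2\leq1$. Hence
\[
 I(g)\leq\nu_N^0\big(1-\|g_2\|_{p'}^2\big)+C\tau\|g_2\|_{p'}+C\tau^2\leq\nu_N^0+C_N\tau^2,
\]
which proves \eqref{eq-nu}.
\end{proof}

\section{Nonrelativistic limit of arbitrary sequences}\label{sec-limit}

In this section we prove Theorem \ref{thm-limit}. In \cite{BCT1} the condition $p<6$ comes from the Gagliardo--Nirenberg inequalities. We use instead the conservation of $H$. For the NLSE, a priori bounds based on ODE arguments can be found in \cite{CDGJT}.

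\subsection{Boundedness of the sequence}

\begin{lemma}\label{lem-large}
Consider solutions of \eqref{eq-sys} on a fixed bounded edge, with $\mu\geq0$ and $\eps\geq0$ bounded. If their energies $E$ tend to $+\infty$, then $\rho\to\infty$ in measure.
\end{lemma}

\begin{proof}
From \eqref{eq-sys},
\begin{equation}\label{eq-virial}
 (\rho^2)'=2(1+\eps\mu)\re(\overline UZ),\qquad
 \re(\overline UZ)'=(1+\eps\rho^{p-2})|Z|^2+(\mu-\rho^{p-2})|U|^2.
\end{equation}
Since $H=E$, we have $2E-\rho^p\leq|Z|^2\leq2E+C$. Hence, for large $E$, the function $\rho$ has Lipschitz constant at most $C\sqrt E$, and
\[
 (\rho^2)''\geq2(1+\eps\mu)(2E-2\rho^p)\geq2E\qquad\text{where }\rho<\rho_*:=(E/2)^{1/p}.
\]
Fix $M>0$, let $\rho_*>M$, and let $I$ be a component of $\{\rho<\rho_*\}$ that meets $\{\rho\leq M\}$. By the last inequality, $I\cap\{\rho\leq M\}$ is an interval of length at most $2M/\sqrt E$. Unless $I$ is the whole edge, its length is at least $(\rho_*-M)/(C\sqrt E)$. Therefore
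\[
 \big|\{\rho\leq M\}\big|\leq\frac{2M}{\sqrt E}+\frac{2CM\ell_e}{\rho_*-M}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-comp}
Let $(U_n,Z_n)$ be nonzero solutions of \eqref{eq-sys}--\eqref{eq-vert} with $(\mu_n,\eps_n)\to(\kappa^2,0)$, $\eps_n\geq0$. Up to subsequences, either $\rho_n\to\infty$ in measure on some bounded edge, or $(U_n,Z_n)$ converges in $C^1$ on each bounded edge to a nonzero solution with $(\mu,\eps)=(\kappa^2,0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-large} we may assume that all the energies are bounded above. As $H\geq\frac12|Z|^2-\frac\mu2|U|^2+\frac1p|U|^p$, the solutions are uniformly bounded. The convergence follows from \eqref{eq-sys} and the Arzel\`a--Ascoli theorem. By \eqref{eq-vert}, the integral over $\cK$ of the second identity in \eqref{eq-virial} equals $-\sqrt\mu\sum n_\vv|U(\vv)|^2\leq0$. This forces $\max_\cK\rho_n^{p-2}\geq\mu_n$, so the limit is not zero.
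\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
The alternative follows from Lemma \ref{lem-comp}, \eqref{eq-par} and \eqref{eq-half}. Assume that (i) holds and \eqref{eq-lower} fails. Along a subsequence there are $w_n\in\cB$ with $\|\psi_n^1-w_n\|_{H^1}=o(\delta_n)$. Put
\[
 z_n:=2mic_n\psi_n^2,\quad \lambda_n:=2m(\omega_n-mc_n^2),\quad \eta_n:=(2mc_n)^{-2},\quad
 V_n:=2m\big(|\psi_n^1|^2+\eta_n|z_n|^2\big)^q .
\]
On $\cK$ the NLDE reads
\begin{equation}\label{eq-comp}
 (\psi_n^1)'=\big(1+\eta_n(\lambda_n+V_n)\big)z_n,\qquad z_n'=-(\lambda_n+V_n)\psi_n^1.
\end{equation}
We may assume that $\eta_n/\delta_n\to\alpha$ and $(\lambda_n-\lambda)/\delta_n\to\beta$, with $(\alpha,\beta)\neq(0,0)$.

The function $|u|$ is not constant on $\cK$. Otherwise $n_\vv\kappa|u(\vv)|^2=\sum_{h\succ\vv}\re(\overline{u(\vv)}u'_h)=0$ at every vertex, whence $u=0$. Choose a compact interval $I$ in a bounded edge on which $|u|$ and $|u|'$ do not vanish, and let $V:=2m|u|^{p-2}$. By \eqref{eq-comp} and the equation for $w_n$, in $L^2(I)$,
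\[
 \frac{z_n-w_n'}{\delta_n}\to-\alpha(\lambda+V)u',\qquad
 \frac{(z_n-w_n')'}{\delta_n}\to-\beta u-\alpha qV\frac{|u'|^2}{|u|^2}u .
\]
The second limit is the derivative of the first, and $u''=-(\lambda+V)u$. Thus
\[
 \alpha\Big(V'\frac{u'}u-(\lambda+V)^2-qV\frac{|u'|^2}{|u|^2}\Big)=\beta\qquad\text{on }I.
\]
In particular $\alpha\neq0$. Since $V'\neq0$, the quotient $u'/u$ is real, so that $V'u'/u=2qV|u'|^2/|u|^2$. Moreover $|u'|^2=C_0-\lambda|u|^2-\frac2pV|u|^2$ for a constant $C_0$. We arrive at
\[
 qC_0V|u|^{-2}-q\lambda V-\frac{2q}pV^2-(\lambda+V)^2=\frac\beta\alpha .
\]
This is a linear relation among the powers of $|u|$ with exponents $2p-4$, $p-2$, $p-4$ and $0$, in which the highest power has a nonzero coefficient. As $|u|$ ranges over an interval, we have a contradiction.
\end{proof}

\section{The converse for generic lengths}\label{sec-gen}

In this section we prove Theorem \ref{thm-gen}. In view of part (c) we allow some vertices of $\cK$ of degree one to be \emph{Dirichlet vertices}, where \eqref{eq-vert} is replaced by $U(\vv)=0$. We call \emph{exit} a vertex which is either Dirichlet or has $n_\vv>0$. In the next subsection and in Lemma \ref{lem-ift} we only assume that $\cK$ is connected and has an exit.

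\subsection{Generic nondegeneracy}

Let $f(x):=|x|^{p-2}x-\kappa^2x$ and $F(x):=\frac1p|x|^p-\frac{\kappa^2}2x^2$. For $(\mu,\eps)=(\kappa^2,0)$ and real $U$, system \eqref{eq-sys} reads $U''+f(U)=0$, $Z=U'$. Together with the vertex conditions, we call this the \emph{limit problem}. A solution $U$, possibly zero, is \emph{nondegenerate} if $\eta=0$ is the only real solution of
\begin{equation}\label{eq-lin}
 \eta''+f'(U)\eta=0
\end{equation}
with the same vertex conditions. An edge, and each of its ends, is \emph{active} if $U$ is not constant on it.

\begin{prop}\label{prop-gen}
Let $\mathcal C\subset\R$ be countable. For almost every $\ell$, each real solution $U$ of the limit problem is nondegenerate, and no active edge has energy in $\mathcal C$. If moreover $\cK$ is a tree and $U\not\equiv0$, then all the edges are active.
\end{prop}

\begin{proof}
For a real solution write $x_\vv:=U(\vv)$, and call $y_h:=U'_h$ the \emph{slope} of the end $h\succ\vv$. The energy of the edge of $h$ is $E_h=\frac12y_h^2+F(x_\vv)$. The end is inactive if and only if $y_h=f(x_\vv)=0$.

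\smallskip
\emph{Step 1: counting parameters.} A non-Dirichlet vertex is \emph{balanced} if, for every $y\neq0$, the slopes $y$ and $-y$ occur there equally often, and \emph{unbalanced} otherwise. At a balanced vertex $n_\vv x_\vv=0$. A balanced vertex is \emph{free} if $f(x_\vv)\neq0$ and none of its slopes is zero. A free vertex is not an exit.

At each balanced vertex, match the active ends in pairs with opposite slopes, leaving at most one end (of slope zero) unmatched. This joins the active edges into \emph{trails}, which may be open or closed, and the energy is constant along each trail. Let $N$ be the number of active edges. Let $\pi\in\R^M$ be the list of the energies of the trails and of the values $x_\vv$ at the free vertices.

Consider the auxiliary multigraph $\mathcal T$ whose nodes are the trails and the balanced vertices, and in which each matched pair gives a link between its trail and its vertex. Call \emph{anchors} the open trails and the balanced vertices that are not free. Each component of $\mathcal T$ contains an anchor. Indeed, a component made only of closed trails and free vertices contains all the vertices of its edges and all the edges at its vertices. It would then exhaust $\cK$, and there would be no exit.

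Suppose that $\mathcal T$ has $n$ nodes, $L$ links and $a$ anchors, and that there are $n_o$ open trails. Then $N=L+n_o$ and $M=n_o+n-a$, so
\[
 N-M=a-(n-L)\geq a-\#\{\text{components of }\mathcal T\}\geq0.
\]
Thus $M\leq N$, and if $M=N$ then
\begin{equation}\label{eq-anchor}
 \text{each component of $\mathcal T$ contains exactly one anchor.}
\end{equation}

\smallskip
\emph{Step 2: local charts.} A vertex that is not free is of one of three kinds:
\begin{itemize}
 \item[(A)] $f(x_\vv)=0$, which includes the Dirichlet vertices;
 \item[(B)] $f(x_\vv)\neq0$ and $y_h=0$ for some $h\succ\vv$, so that $F(x_\vv)=E_h$;
 \item[(C)] $f(x_\vv)\neq0$, no slope is zero, and $\vv$ is unbalanced.
\end{itemize}
In case (C), $x_\vv\neq0$ is a zero of the function
\[
 g_\vv(x):=\sum_{h\succ\vv}\sgn(y_h)\sqrt{2(E_h-F(x))}-n_\vv\kappa x,
\]
which is analytic near $x_\vv$. This zero has finite order $k_\vv$. To see it, collect the square roots with equal energies. At least one survives, since $\vv$ is unbalanced. Move $x$ away from the origin until $F(x)$ reaches the least surviving energy, at a point $\bar x$. The only nonzero critical points of $F$ are its global minima, so $f(\bar x)\neq0$. Hence $g_\vv'$ is unbounded near $\bar x$, and $g_\vv\not\equiv0$.

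The \emph{type} of a solution consists of the active edges, the signs of the slopes (in $\{0,\pm1\}$), the matching, the kind of each vertex and the orders $k_\vv$. There are countably many types. Let now $\ell$ vary, and identify a solution with the point $(\ell,(x_\vv),(y_h))$. Among the solutions of one type, near a given one, all of the following are given by $C^1$ functions of $\pi$, defined on an open set $O\subset\R^M$:
\begin{itemize}
 \item[-] the values $x_\vv$: they are coordinates at free vertices, constants in case (A), local inverses of $F$ in case (B), and simple zeros of $g_\vv^{(k_\vv-1)}$ in case (C);
 \item[-] the slopes, which are either $0$ or $\pm\sqrt{2(E_h-F(x_\vv))}\neq0$;
 \item[-] the lengths of the active edges.
\end{itemize}
For the last item, let $e$ have initial end $h\succ\vv$ and final end $h'\succ\vv'$, and let $\Phi$ be the flow of $U''+f(U)=0$. Then
\begin{equation}\label{eq-edge}
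 \Phi\big(\ell_e,(x_\vv,y_h)\big)=(x_{\vv'},-y_{h'}).
\end{equation}
Since $\partial_t\Phi\neq0$, one of these two scalar equations can be solved locally for $\ell_e$. Let $\Lambda:O\to\R^N$ be the map giving the active lengths. By the Lindel\"of property, countably many such charts cover all the solutions, for all $\ell$.

\smallskip
\emph{Step 3: discarding null sets.} If $M<N$, then $\Lambda(O)$ is null. If $M=N$, then $\Lambda$ maps null sets to null sets, and its critical values are null by Sard's theorem. Hence, for almost every $\ell$, each solution has $M=N$ and $D\Lambda(\pi)$ invertible, and $\pi$ avoids a null set that we may prescribe in each chart. We use this to obtain three properties.
\begin{itemize}
 \item[(P1)] The energies of the trails are distinct and do not belong to $\mathcal C$.
 \item[(P2)] The relations \eqref{eq-edge} and $\sum_{h\succ\vv}y_h=n_\vv\kappa x_\vv$ (at non-Dirichlet vertices) may be differentiated at $\pi$ in every direction.
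 \item[(P3)] Every unbalanced vertex is of kind (C), with $g_\vv'(x_\vv)\neq0$.
\end{itemize}
Property (P1) is clear. Property (P2) holds because the gradient of a $C^1$ function vanishes almost everywhere on its zero set. For (P3), write the condition at an unbalanced vertex as
\[
 \sum_i\beta_i\sqrt{2(E_i-F(x_\vv))}=n_\vv\kappa x_\vv .
\]
Here $i$ runs over the trails with a nonzero slope at $\vv$, the $\beta_i$ are integers fixed by the type, and, say, $\beta_1\neq0$. Then $E_1=\Gamma(x_\vv)$, where
\[
 \Gamma(x):=F(x)+\frac1{2\beta_1^2}\Big(n_\vv\kappa x-\sum_{i\neq1}\beta_i\sqrt{2(E_i-F(x))}\Big)^2 .
\]
Fix the energies of all the trails but the first. In cases (A) and (B) there are only finitely many possible values of $x_\vv$, hence of $E_1$; note that in case (B) $F(x_\vv)<E_1$ is the energy of another trail. In case (C) with $g_\vv'(x_\vv)=0$, the number $E_1$ is a critical value of $\Gamma$. So (P3) fails only on a null set, by the theorems of Sard and Fubini.

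\smallskip
\emph{Step 4: the kernel on active edges.} Fix such a solution and let $\eta$ solve \eqref{eq-lin} with the vertex conditions. On an active edge $U'$ is a nonzero solution of \eqref{eq-lin}, so $W_e:=\eta'U'-\eta U''$ is constant. Denote by a dot the derivative at $\pi$ in some direction. By (P2), the solution $\xi$ of \eqref{eq-lin} on $e$ with $(\xi,\xi')(0)=(\dot x_\vv,\dot y_h)$ satisfies
\[
 (\xi,\xi')(\ell_e)+\dot\ell_e\,(U',U'')(\ell_e)=(\dot x_{\vv'},-\dot y_{h'}).
\]
Since $\eta\xi'-\eta'\xi$ is constant, we get
\[
 \big(\eta(\vv)\dot y_h-\eta'_h\dot x_\vv\big)+\big(\eta(\vv')\dot y_{h'}-\eta'_{h'}\dot x_{\vv'}\big)=W_e\dot\ell_e .
\]
Sum over the active edges. On the left we may add the inactive ends, where $\dot x_\vv=\dot y_h=0$. The terms at each vertex then cancel, by (P2) and the vertex conditions for $\eta$. Hence $\sum W_e\dot\ell_e=0$. As $D\Lambda(\pi)$ is invertible, all the $W_e$ vanish, that is,
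\begin{equation}\label{eq-prop}
 \eta\text{ is a constant multiple of $U'$ on each active edge.}
\end{equation}
In particular, if $\eta(\vv)=0$, then $\eta$ vanishes on each edge with a nonzero slope at $\vv$.

\smallskip
\emph{Step 5: conclusion.} Assume first that $f(x_\vv)=0$ at some non-Dirichlet vertex. Let $\cK_0$ be the largest connected subgraph that contains it and has no active edges; it may be a single point. By (P3) each non-Dirichlet vertex of $\cK_0$ is balanced. It is an anchor, and all its active ends are matched. By \eqref{eq-anchor}, the other nodes of its component are closed trails and free vertices. As $\cK$ is connected, it follows that $\cK$ consists of $\cK_0$ and of closed trails, and that all the vertices outside $\cK_0$ are free.

So $\cK_0$ contains an exit, and therefore $U=0$ on $\cK_0$. If $\cK$ is a tree, there are no closed trails and $U\equiv0$. In general, \eqref{eq-prop} gives $\eta'_h=0$ at the active ends on $\cK_0$, since $U''=0$ there. Thus $\eta$ solves $-\eta''+\kappa^2\eta=0$ on $\cK_0$, with the vertex conditions of $\cK_0$. Testing with $\eta$ gives $\eta=0$ on $\cK_0$. All active ends have nonzero slope, so $\eta\equiv0$ by the last sentence of Step 4.

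Assume now that $f(x_\vv)\neq0$ at all non-Dirichlet vertices. Then all the edges are active, except in the trivial case of $U\equiv0$ on a single edge with two Dirichlet ends. We claim that no vertex has two zero slopes. Such a vertex $\vv$ would be balanced by (P3), hence an anchor and not an exit. If all its ends were matched, then by \eqref{eq-anchor} its component would exhaust $\cK$, leaving no exit. So an open trail of energy $F(x_\vv)$ ends at $\vv$. A matched pair of zero slopes at $\vv$ lies on a trail of the same energy, which is closed by \eqref{eq-anchor}. This contradicts (P1).

Consequently, if $\eta(\vv)=0$, then $\eta$ vanishes on all the edges at $\vv$. For nonzero slopes this is Step 4, and for the possible zero slope the vertex condition then gives $\eta'_h=0$. So it suffices to find one vertex where $\eta=0$. Take an exit $\vv$. If it is not Dirichlet, it is unbalanced. By \eqref{eq-prop} we have $\eta'_h=-\eta(\vv)f(x_\vv)/y_h$, and the vertex condition becomes $g_\vv'(x_\vv)\eta(\vv)=0$. Hence $\eta(\vv)=0$ by (P3).
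\end{proof}

\subsection{Continuation of the bound states}

\begin{lemma}\label{lem-ift}
Let $U_0$ be a nondegenerate real solution of the limit problem. There is a neighborhood of $(U_0,U_0')$ in $L^\infty(\cK)^2$ in which, for $(\mu,\eps)$ near $(\kappa^2,0)$ and $\eps\geq0$, system \eqref{eq-sys} with the vertex conditions has exactly one real solution. It satisfies
\[
 \|U-U_0\|_\infty+\|U'-U_0'\|_\infty+\|Z-U_0'\|_\infty\leq C\big(|\mu-\kappa^2|+\eps\big).
\]
\end{lemma}

\begin{proof}
Let $\zeta\in\R^{2d}$ collect the initial values $(U_e(0),Z_e(0))$, and let $\zeta_0$ correspond to $U_0$. The vertex conditions form a system $\mathcal F(\zeta,\mu,\eps)=0$ of $2d$ equations. By Lemma \ref{lem-flow}(i), $\mathcal F$ and $D_\zeta\mathcal F$ are continuous, and nondegeneracy means that $D_\zeta\mathcal F(\zeta_0,\kappa^2,0)$ is invertible. The implicit function theorem gives a locally unique zero, with $|\zeta-\zeta_0|\leq C|\mathcal F(\zeta_0,\mu,\eps)|$. On each edge, the trajectory issuing from $\zeta_0$ is either identically zero or, by Lemma \ref{lem-flow}(ii), of class $C^1$ in $(t,\mu,\eps)$. This gives the estimates for $U$ and $Z$, and \eqref{eq-sys} gives the one for $U'$.
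\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
(a) Existence and the upper bound follow from Proposition \ref{prop-gen}, Lemma \ref{lem-ift}, \eqref{eq-par} and \eqref{eq-half}. The lower bound follows from \eqref{eq-lower}. If $\delta_n\to0$ and $\Delta(\psi_n,u)\to0$, then $(U_n,Z_n)$ converges uniformly by Lemma \ref{lem-comp}. So uniqueness follows from Lemma \ref{lem-ift}.

(b) The real $u\in\cB$ with $J(u)\leq M$ form a compact set, by Lemma \ref{lem-comp} with $\eps_n=0$. They are isolated, hence finitely many. By (a) the map is well defined and injective for small $\delta$. It is onto by Theorem \ref{thm-limit} and the uniqueness in (a).

(c) Given a set $S$ of vertices, cut $\cK$ at $S$, turning each end at a vertex of $S$ into a Dirichlet vertex. This produces trees $\cK_j$, each with an exit, and different ends at $\vv\in S$ belong to different pieces. Take real solutions $(U_j,Z_j)$ on the pieces, and let $r_{j,\vv}$ be the outgoing value of $Z_j$ at $\vv\in S$. The functions $e^{i\theta_j}(U_j,Z_j)$ form a solution on $\cK$ if and only if
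\begin{equation}\label{eq-poly}
 \sum_je^{i\theta_j}r_{j,\vv}=0\qquad\text{for all }\vv\in S,
\end{equation}
where the sum runs over the pieces at $\vv$.

Every solution of \eqref{eq-sys}--\eqref{eq-vert} has this form, with $S=\{\vv:U(\vv)=0\}$. Indeed, the current $\im(\overline UZ)$ is constant on each edge and its outgoing values add up to zero at each vertex, so on a tree it vanishes. Thus on each edge $(U,Z)$ is a real solution times a phase, and the phases agree up to sign at the vertices where $U\neq0$.

Apply Proposition \ref{prop-gen} to all the pieces, for all $S$. For almost every $\ell$ the real solutions of the limit problem on each piece are nondegenerate, hence countably many, and the nonzero ones have all $r_{j,\vv}\neq0$. We may also assume that no relation $\sum_j\pm r_{j,\vv}=0$ holds with some $r_{i,\vv}\neq0$. Indeed, such a relation prescribes the energy $\frac12r_{i,\vv}^2$ of an active edge of $\cK_i$. Fix generic lengths outside $\cK_i$, apply the proposition to $\cK_i$ with $\mathcal C$ the set of all possible values of $\frac12(\sum_{j\neq i}\pm r_{j,\vv})^2$, and use Fubini's theorem (the exceptional set is $\sigma$-compact).

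Consider now a solution of \eqref{eq-poly} for the limit problem. At each $\vv\in S$, either all the adjacent $U_j$ are zero, or the vectors $e^{i\theta_j}r_{j,\vv}$ are not collinear. In the first case their continuations in Lemma \ref{lem-ift} are zero too, and the equation at $\vv$ stays void. In the second case the vectors span $\R^2$ even if one of them is removed, since their sum is zero. So the left side of \eqref{eq-poly} at $\vv$ is a submersion in the phases, even if any one phase is prescribed. The pieces and the vertices of $S$ are arranged in a tree, so we can solve these equations one at a time, moving away from a fixed piece. We conclude that, locally uniformly, a change of order $\delta$ in the $r_{j,\vv}$ can be compensated by a change of order $\delta$ in the $\theta_j$.

Given $u\in\cB$, continue its pieces by Lemma \ref{lem-ift} and correct the phases. This gives $\psi$ with $\Delta(\psi,u)=O(\delta)$. Conversely, let $\psi_n$ be as in Theorem \ref{thm-limit}(i). Each subsequence has a further one along which $S$ is fixed and the phases and the real pieces converge. By Lemma \ref{lem-ift} the pieces are within $O(\delta_n)$ of their limits. Replacing them by the limits and correcting the phases, we obtain elements of $\cB$ within $O(\delta_n)$ of $\psi_n^1$. In both cases the lower bound is \eqref{eq-lower}.
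\end{proof}

\section{Exceptional graphs}\label{sec-exc}

In this section we prove Theorem \ref{thm-exc}. On a star the problem reduces locally to one scalar equation, to which each terminal edge contributes one summand. We show that, by choosing these edges, one can prescribe enough derivatives of the sum. The computations are done at $\mu=\eps=0$, where they are explicit.

\subsection{The contribution of the terminal edges}

Let $\varphi$ solve $\varphi''+|\varphi|^{p-2}\varphi=0$ with $\varphi(0)=1$, $\varphi'(0)=0$, and let $T$ be its period. Orient a terminal edge of length $l$ from its tip, where $(U,Z)(0)=(A,0)$ with $A>0$. For $\mu=\eps=0$ we have $U(t)=A\varphi(A^qt)$. Hence, with $s:=A^ql$,
\[
 x:=U(l)=A\varphi(s),\qquad \partial_Ax=D(s):=\varphi(s)+qs\varphi'(s).
\]
Let $\cS:=\{s>0:\varphi(s)>0,\ D(s)\neq0\}$. Each $s\in\cS$ gives a solution with $x=1$, namely
\[
 A=1/\varphi(s),\qquad l=s\varphi(s)^q,\qquad\text{and}\qquad dl/ds=\varphi^{q-1}D\neq0 .
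\]
Near this solution we can solve $U(l)=x$ for $A$, and so define
\[
 Y(x,\mu,\eps,l):=Z(l)
\]
for $(x,\mu,\eps)$ near $(1,0,0)$, $\eps\geq0$. By Lemma \ref{lem-flow}, $Y$ is of class $C^1$, and it is smooth in $(x,\mu,l)$ for $\eps=0$. Fix $k\geq2$ and put
\[
 \bj(s):=\big(Y,\partial_xY,\dots,\partial_x^kY,\partial_\mu Y,\partial_\eps Y\big)\big|_{(x,\mu,\eps)=(1,0,0)}\in\R^{k+3}.
\]
Let $\bj_0(s)\in\R^k$ consist of the first $k$ entries.

\begin{lemma}\label{lem-cone}
The convex cone generated by $\bj(\cS)$ is $\R^{k+3}$, and the vectors $\bj_0'(s)$, $s\in\cS$, span $\R^k$.
\end{lemma}

\begin{proof}
The action $\mathcal W:=\int_0^l(ZU'-H)\,dt$ satisfies $\partial_x\mathcal W=Y$ and $\partial_\vartheta\mathcal W=-\int_0^l\partial_\vartheta H\,dt$ for $\vartheta\in\{\mu,\eps\}$. Hence $\partial_\vartheta Y=-\partial_x\int_0^l\partial_\vartheta H\,dt$. This is clear for $\eps>0$, where everything is smooth, and it extends to $\eps=0$ by continuity after an integration in $x$. At $\mu=\eps=0$ we have $\partial_\mu H=-\frac12U^2$, $\partial_\eps H=\frac12|U|^{2q}Z^2$ and, at fixed $l$,
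\begin{equation}\label{eq-dx}
 \partial_x\big(A^rg(s)\big)=A^{r-1}\,\frac{rg(s)+qsg'(s)}{D(s)} .
\end{equation}
Writing $w:=|\varphi|^{2q}\varphi'^2$, we obtain
\begin{gather*}
 Y=A^{1+q}\varphi',\qquad \partial_xY=A^q\frac{D'}D,\qquad D'=(1+q)\varphi'+qs\varphi'',\\
 \partial_\mu Y=\frac{A^{1-q}}{2D}\Big((2-q)\int_0^s\varphi^2+qs\varphi^2\Big),\qquad
 \partial_\eps Y=-\frac{A^{3q+1}}{2D}\Big((3q+2)\int_0^sw+qsw\Big).
\end{gather*}
On $(0,T/4)$ we have $D'<0$, while $D(0)>0>D(T/4)$. So $D$ has a simple zero $s_0$ there. By \eqref{eq-dx} and induction, $\partial_x^jY$ has a pole of order exactly $2j-1$ at $s_0$, for $j\geq1$. The function $Y$ is regular and not constant near $s_0$, and $\partial_\mu Y$, $\partial_\eps Y$ have at most simple poles. In particular no nontrivial combination of the entries of $\bj_0$ is locally constant, which is the second claim.

A convex cone other than $\R^{k+3}$ lies in a closed half-space. So, for the first claim, assume that
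\[
 \sum_{j=0}^ka_j\partial_x^jY+a_\mu\partial_\mu Y+a_\eps\partial_\eps Y\geq0\qquad\text{on }\cS .
\]
We show that all the coefficients vanish. A function changes sign at a pole of odd order, so $a_j=0$ for $j\geq2$. Next fix $s_*$ with $0<\varphi(s_*)<1$, take $s=s_*+nT$ and let $n\to\infty$. Then $A$ and $Y$ do not depend on $n$, $Y^2=\frac2p(A^p-1)$, and $D/(qs)\to\varphi'(s_*)\neq0$. If $M_1,M_2>0$ are the mean values of $\varphi^2$ and $w$, the inequality becomes in the limit
\[
 \frac1Y\Big[a_0Y^2-a_1+\frac{a_\mu}2\Big(1+\frac{2-q}qM_1A^2\Big)-\frac{a_\eps}2\Big(Y^2+\frac{3q+2}qM_2A^{2p-2}\Big)\Big]\geq0 .
\]
Every $A>1$ occurs with both signs of $Y$, so the bracket vanishes identically. Since $2p-2>p>2$, we find $a_\eps=a_0=0$, $(2-q)a_\mu=0$ and $a_\mu=2a_1$. This concludes the proof if $q\neq2$. If $q=2$, the formulas above and $A\varphi=1$ give $\partial_xY+2\partial_\mu Y=3A^2\varphi'/D$. This changes sign at $s=T$, so again $a_1=a_\mu=0$.
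\end{proof}

\begin{lemma}\label{lem-bundle}
For either choice of the sign $\pm$ there are $s_1,\dots,s_d\in\cS$ such that the sum $Q$ of the corresponding functions $Y$ satisfies, at $(x,\mu,\eps)=(1,0,0)$,
\[
 \partial_x^jQ=0\quad(0\leq j<k),\qquad \pm\partial_x^kQ>0,\qquad \partial_\mu Q<0,\qquad \partial_\eps Q<0,
\]
and the Jacobian matrix of $(\partial_x^jQ)_{0\leq j<k}$ with respect to the lengths $\ell_1,\dots,\ell_k$ is invertible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-cone} we can choose $s_1,\dots,s_k$ such that the $\bj_0'(s_i)$ form a basis, and then finitely many further points $s_i$ and weights $w_i>0$ with
\[
 \sum_{i\leq k}\bj(s_i)+\sum_{i>k}w_i\,\bj(s_i)=(0,\dots,0,\pm1,-1,-1).
\]
Replace the $w_i$ by nearby rationals. By the inverse function theorem, a small change of $s_1,\dots,s_k$ restores the first $k$ equalities, and the last three entries keep their signs. Finally, multiply by a common denominator and repeat each point accordingly.
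\end{proof}

\subsection{Construction of the stars}

\begin{proof}[Proof of Theorem \ref{thm-exc}]
Consider the star made of one half-line and $n$ copies of each edge of Lemma \ref{lem-bundle}, and write $\sigma:=\sqrt\mu$. Since $Z=0$ at the tips, on each edge a solution is a real one times a phase. Hence a solution with a positive value $x$ at the central vertex is real. By \eqref{eq-vert}, the solutions close to the reference ones on all the edges correspond, up to a constant phase, to the zeros of
\[
 G(x,\sigma,\eps):=Q(x,\sigma^2,\eps)+\frac{\sigma x}n .
\]
It is enough to work near some small $\sigma_0>0$. Indeed, for $\gamma>0$ the map
\[
 (U,Z)\mapsto\big(\gamma^{1/q}U(\gamma\,\cdot),\ \gamma^{1+1/q}Z(\gamma\,\cdot)\big)
\]
takes solutions with data $(\ell,\mu,\eps)$ to solutions with data $(\ell/\gamma,\gamma^2\mu,\eps/\gamma^2)$, and we may take $\gamma=\kappa/\sigma_0$ at the end.

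(a) Take $k=2$ and $\partial_x^2Q<0$. Consider the system
\[
 G=\partial_xG=\partial_\sigma G=0\qquad\text{at }x=1,\ \eps=0,
\]
in the unknowns $(\ell_1,\ell_2,\sigma)$, with $1/n$ as a real parameter. When this parameter is zero, there is a solution with $\sigma=0$. Its Jacobian is block triangular and invertible, by Lemma \ref{lem-bundle} and because $\partial_\sigma^2G=2\partial_\mu Q\neq0$ there. So for large $n$ there is a nearby solution $(\ell_1,\ell_2,\sigma_0)$. The equation $2\sigma_0\partial_\mu Q+1/n=0$ shows that $\sigma_0>0$.

Fix $n$ large. The Hessian of $G(\cdot,\cdot,0)$ at $(1,\sigma_0)$ is close to $\operatorname{diag}(\partial_x^2Q,2\partial_\mu Q)$, hence negative definite, and $\partial_\eps G<0$ nearby. Therefore
\[
 G(x,\sigma,\eps)<G(x,\sigma,0)\leq G(1,\sigma_0,0)=0
\]
for $(x,\sigma)$ near $(1,\sigma_0)$ and small $\eps>0$. After scaling, the zero $(1,\sigma_0,0)$ gives a real $u\in\cB$. A sequence of bound states with $\delta\to0$ and $\Delta(\psi,u)\to0$ would converge uniformly in the variables $(U,Z)$, by Lemma \ref{lem-comp}. It would give zeros of $G$ with $\eps>0$ tending to $(1,\sigma_0,0)$, which is impossible.

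(b) Take $\partial_x^kQ>0$ and $n=1$. For small $\sigma_0>0$ the implicit function theorem lets us adjust $\ell_1,\dots,\ell_k$ so that $\partial_x^jG(1,\sigma_0,0)=0$ for $j<k$. Then, for some $\alpha,\beta>0$,
\[
 G(x,\sigma_0,\eps)=(\alpha+o(1))(x-1)^k-(\beta+o(1))\eps\qquad\text{as }(x,\eps)\to(1,0).
\]
For $\eps=0$ the zero $x=1$ is isolated. After scaling it gives a real $u\in\cB$, and the elements of $\cB$ near $u$ are of the form $e^{i\theta}u$. For small $\eps>0$ the intermediate value theorem gives a zero with $x-1\asymp\eps^{1/k}$. The choice of $\omega$ in the statement means that $\mu=\kappa^2$. By \eqref{eq-par} and the $C^1$ dependence on $(x,\eps)$, we obtain real bound states with
\[
 \Delta(\psi,u)=O(c^{-2/k}),\qquad |\psi^1(\vv)|-|u(\vv)|\asymp c^{-2/k},
\]
where $\vv$ is the central vertex. The second relation bounds $\dist(\psi^1,\cB)$ from below, and the claim follows.
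\end{proof}

\appendix
\section{Regularity of the flow}\label{sec-flow}

For $p\leq3$ the vector field of \eqref{eq-sys} is not of class $C^1$ in $\eps$ at $\eps=0$. We check here that its flow is nevertheless regular enough. Let $\Phi(t,\zeta,\mu,\eps)=(U(t),Z(t))$ be the real solution of \eqref{eq-sys} with initial value $\zeta\in\R^2$, for $\mu\in\R$ and $\eps\geq0$.

\begin{lemma}\label{lem-flow}\leavevmode
\begin{itemize}
 \item[(i)] $\Phi$ is globally defined, and it is continuous in all the variables together with its first derivatives in $(t,\zeta,\mu)$.
 \item[(ii)] $\Phi$ is of class $C^1$ in all the variables on $\{\zeta\neq0,\ \eps\geq0\}$.
 \item[(iii)] For $\eps=0$, $\Phi$ is smooth in $(t,\zeta,\mu)$ wherever $U(0)U(t)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $P(\xi):=|\xi|^{p-2}\xi$ is of class $C^1$ on $\R^2$, and the vector field is
\[
 X=\big(Z+\sqrt\eps\,P_2(U,\sqrt\eps Z),\ \mu U-P_1(U,\sqrt\eps Z)\big).
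\]
Solutions are global because $H$ is coercive.

(ii) For $\eps>0$ the field is smooth away from the origin, and $\partial_\eps\Phi$ solves the linearized system with zero initial value and source
\[
 \partial_\eps X=\big(\rho^{p-2}Z+q\eps\rho^{p-4}Z^3,\ -q\rho^{p-4}UZ^2\big).
\]
The source is continuous up to $\eps=0$ where $U\neq0$, and on bounded sets it is bounded by $C(1+|U|^{p-3})$. Let $(\zeta_n,\mu_n,\eps_n)\to(\zeta,\mu,0)$ with $\zeta\neq0$. On bounded intervals $U_n\to U$ in $C^1$, and the zeros of $U$ are simple. As $p-3>-1$, the functions $|U_n|^{p-3}$ are equi-integrable. So the sources converge in $L^1$, while the coefficients of the linearized system converge uniformly. Hence $\partial_\eps\Phi$ extends continuously to $\eps=0$.

(iii) The field is smooth where $U\neq0$, and $U$ has finitely many zeros in $[0,t]$, all simple. For small $a>0$, a solution of energy $E$ crosses the strip $|U|\leq a$ in the time $\int_{-a}^a(2E+\mu x^2-\frac2p|x|^p)^{-1/2}dx$, and leaves it with its entry velocity. This time is smooth in $(E,\mu)$, so $\Phi$ is locally a composition of smooth maps.
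\end{proof}

\end{document}
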